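\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\G{\Gamma}
\def\wtQ{{\widetilde Q}}
\def\wtM{{\widetilde M}}
\def\Nm{\operatorname{Nm}}
\def\Div{\operatorname{div}}
\def\Hom{\operatorname{Hom}}
\def\QGr{{\sf QGr}}

\title{Points and fat points of exotic elliptic algebras in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the Sklyanin algebra of dimension $n^2$ attached to a complex elliptic curve $E$ and a point $\tau\in E$, and let $\wtQ=(Q\otimes M_n(\CC))^\G$, $\G=(\ZZ/n)^2$, be the associated exotic elliptic algebra. Chirvasitu and Smith found that $\wtQ$ has 20 point modules when $n=2$. We determine the point modules for every $n\ge3$ and every $\tau$: there are none unless $n^2\tau=0$, and then they are parametrized by an explicit union of projective spaces. We also find the least multiplicity of a fat point of $\wtQ$, which is $1$, $n/2$ or $n$. When $\tau$ has infinite order, the fat points are parametrized by $E/E[n]$. The proofs rest on results about the Sklyanin algebras of every dimension $N\geq 5$. When $\tau$ has infinite order their only fat points are the points of $E$. When $\tau$ has finite order we classify their fat points, outside one exceptional locus, using the secant varieties of an isogenous curve.
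\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $E$ be a complex elliptic curve, $\tau\in E$, and $Q=Q_{N}(E,\tau)$ the $N$-dimensional Sklyanin algebra of Odesskii and Feigin \cite{OF89}. When $N=n^2$, the group $\G=E[n]\cong(\ZZ/n)^2$ acts on $Q$, and it acts on $M_n(\CC)$ through conjugation by the clock and shift matrices. Developing an example of Odesskii \cite{Od}, Chirvasitu and Smith \cite{CS1} introduced the \emph{exotic elliptic algebra}
$$
\wtQ\;=\;\big(Q_{n^2}(E,\tau)\otimes M_n(\CC)\big)^\G .
$$
They proved that it is noetherian, Koszul and Artin--Schelter regular, with Hilbert series $(1-t)^{-n^2}$ \cite[Prop.~5.2]{CS1}.

Their geometric results concern $n=2$. With a mild restriction on $\tau$, the relations of $\wtQ$ then vanish at exactly 20 points of $\PP^3\times\PP^3$, and $\wtQ$ has 20 point modules \cite[Thms.~9.3, 9.4]{CS1}. It also has fat points of multiplicity two parametrized by $E/E[2]$. Davies \cite{Dav} obtained overlapping results, and the line modules were later classified in \cite{CS2}. We know of no description of the point modules for any $n\ge3$.

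\subsection{}
Our main result gives that description for all $n\geq 3$ and all $\tau$. Let $\cP\subseteq\PP(\wtQ_1^*)\times\PP(\wtQ_1^*)$ be the zero locus of the quadratic relations of $\wtQ$. The space $\wtQ_1$ has a natural basis indexed by the character group $\widehat\G$.

\begin{theorem}\label{main.points}
Let $n\ge3$.
\begin{enumerate}
\item If $n^2\tau\ne0$, then $\cP$ is empty, and $\wtQ$ has no point modules.
\item If $n^2\tau=0$, let $Y\subseteq\PP(\wtQ_1^*)$ be the union of the coordinate subspaces $\PP^{n-1}$ indexed by the cosets of the subgroups of order $n$ in $\widehat\G$. As a set, $\cP$ is the graph of a bijection $Y\to Y$, and the point modules are parametrized by $Y$.
\end{enumerate}
\end{theorem}

It is then natural to ask how small a fat point can be. Throughout, $s$ denotes the order of $N\tau$ in $E$, possibly infinite, and points count as fat points of multiplicity one.

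\begin{theorem}\label{main.mult}
Let $n\ge3$. The least multiplicity of a fat point of $\wtQ$ is $1$ if $s=1$, is $n/2$ if $s=2$ and $n$ is even, and is $n$ in all other cases.
\end{theorem}

\begin{theorem}\label{main.generic}
Let $n\ge3$ and let $\tau$ have infinite order. The fat points of $\wtQ$ are in natural bijection with $E/E[n]$, and all have multiplicity $n$. The trivial module is the only finite-dimensional simple $\wtQ$-module.
\end{theorem}

\subsection{}
A point module for $\wtQ$ gives a $\G$-stable $Q$-module of multiplicity $n$. Most of the paper is therefore about fat points of $Q$ itself, for arbitrary $N\ge3$.

\begin{theorem}\label{main.inf}
If $N\ne4$ and $\tau$ has infinite order, then every fat point of $Q_N(E,\tau)$ is a point of $E$. The trivial module is the only finite-dimensional simple $Q_N(E,\tau)$-module.
\end{theorem}

Now suppose $2\le s<\infty$. Embed $E'=E/\langle N\tau\rangle$ in $\PP^{N-1}$ by the linear system $|N(0)|$. In \S\ref{ss.char} we attach to each fat point a \emph{character} $\l\in\PP^{N-1}$. Let $b$ be the least degree of an effective divisor on $E'$ whose span contains $\l$, and call such divisors of degree $b$ \emph{minimal}. Then $2b\le N+1$. We call $\l$ \emph{exceptional} if $N=2b$ and twice some minimal divisor is a hyperplane section.

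\begin{theorem}\label{main.fin}
Suppose $2\le s<\infty$ and let $\l\in\PP^{N-1}$.
\begin{enumerate}
\item If $\l$ is not exceptional, every fat point of $Q_N(E,\tau)$ with character $\l$ has multiplicity $s^{b-1}$. There are exactly $s$ such fat points if $2b\le N$, and exactly one if $2b=N+1$.
\item If $\l$ is exceptional, every fat point with character $\l$ has multiplicity $js^{b-2}$ for some integer $1\le j\le s$.
\end{enumerate}
\end{theorem}

We do not determine which $j$ occur in (2). This has no bearing on Theorems \ref{main.points}--\ref{main.generic}.

\subsection{}
The fat points of $Q_N$ are known for $N=3$ \cite{ATV,Art} and for $N=4$ \cite{SmSt,Sm18}. The results of \cite{SmSt} show that Theorem \ref{main.inf} fails for $N=4$. For $N\ge5$, Smith \cite{Sm94} found the point modules, Staniszkis \cite{Stan} studied the linear modules, and De Laet \cite{DL} treated $N=5$ with $\tau$ of order two. The introduction to \cite{CKS} describes the representation theory for $N\ge5$ as largely unknown.

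Odesskii and Feigin study points of finite order, and in particular the center, in \cite{OF95}. Smith and Tate \cite{ST} compute the center for $N=3,4$. We claim no novelty for the existence of the elements in Proposition \ref{prop.z}, but we need them in a precise form and so give a proof. We have not compared Theorem \ref{main.fin} in detail with \cite{OF95}, and there may be some overlap.

\subsection{}
Our method is to study the vectors in a fat point module that are killed by all sections vanishing on a divisor $D$. When $D$ moves along an elliptic curve these vectors form a vector bundle, and the theorems come from computing its degree.

Several ingredients are borrowed. The rank-two relations in \S\ref{ss.pencils} appear for $N=4$ in \cite{LS}, and the bases in \S\ref{ss.bases} are a form of the exchange relations of Odesskii and Feigin \cite{Od}. Deducing divisibility of dimensions from freeness, as in \S\ref{ss.free}, is modelled on Dade's lemma \cite{Dade} and on Premet's proof of the Kac--Weisfeiler conjecture \cite{Pr}. The case $n^2\tau=0$ reduces to the calculation of points of skew polynomial rings, as in \cite{BDL}.

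\section{Preliminaries}

\subsection{Fat points}
Modules are left modules. They are graded, except for the finite-dimensional simple modules in Theorems \ref{main.generic} and \ref{main.inf}. We use the theorem of Tate and Van den Bergh \cite{TV} that $Q$ is a noetherian domain of global dimension $N$ with Hilbert series $(1-t)^{-N}$.

Finitely generated modules over $Q$ or $\wtQ$ have Hilbert polynomials. If $M$ has GK-dimension one, then $\dim M_d$ is constant for large $d$, and this constant is the \emph{multiplicity} of $M$. Such an $M$ is a \emph{fat point module} if all its proper quotients have finite dimension. Two modules are \emph{equivalent} if they are isomorphic in large degrees. A \emph{fat point} is an equivalence class of fat point modules. Every finitely generated module of GK-dimension one has finite length in $\QGr$ and has a fat point module as a quotient.

\subsection{The relations}
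Write $E=\CC/\Lambda$, lift $\tau$ to $\CC$, and put $\eta=N\tau$. Let $\theta$ be an odd theta function with simple zeros exactly on $\Lambda$. For $d\in\ZZ$, let $V_d$ be the span of the functions $\prod_{i=1}^N\theta(z-x_i)$ with $\sum x_i=-2d\eta$. It is the space of sections of a line bundle of degree $N$ on $E$.

The algebra $Q$ is generated by $V_0$. Its relations are the elements of $V_0\otimes V_0$ of the form
$$
\theta\big(z-w+(N-2)\tau\big)\,G(z-\tau,w+\tau),\qquad G\text{ entire and symmetric}.
$$
See \cite[Def.~1.1]{Sm94}, \cite[\S4.1]{TV} and \cite[\S3.2]{CKS}. Conventions differ by the sign of $\tau$ and a translation of $E$, neither of which affects our statements.

We identify $f\in V_d$ with $f(z-2d\tau)\in Q_1$, and we always use $V_d$ to describe the action of $Q_1$ on the degree $d$ part of a module. The space of relations becomes
\begin{equation}\label{eq.R}
R_d=\big\{F\in V_{d+1}\otimes V_d \;\big|\; F(z,w)/\theta(z-w+\eta)\text{ is entire and symmetric}\big\}.
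\end{equation}
For $p\in E$ there is therefore a point module $M_p$ with basis $(e_d)_{d\geq 0}$ and action $fe_d=f(p-d\eta)e_{d+1}$, $f\in V_d$. These are the \emph{points of $E$}. The shift $M_p(1)$ is equivalent to $M_{p-(N-2)\tau}$.

\subsection{Pencils}\label{ss.pencils}
Divisors are effective, and $\Sigma D\in E$ is the sum of the points of $D$. For $\deg D\le N-1$, let $V_d(D)\subseteq V_d$ be the subspace vanishing on $D$. It has dimension $N-\deg D$.

Let $\deg P=N-2$. The elements of $V_d(P)$ are products $h(z)a(z)$, where $h$ is a fixed theta function with divisor $P$ and $a$ has order two. Define an isomorphism
$$
\varphi:V_d(P)\to V_{d+1}(P),\qquad h(z)a(z)\mapsto h(z)a(z+\eta).
$$
It moves each of the two zeros outside $P$ by $-\eta$.

\begin{lemma}\label{lem.pencil}
If $f,g\in V_d(P)$, then $\varphi(f)g=\varphi(g)f$ in $Q$.
\end{lemma}
\begin{proof}
Write $f=ha$ and $g=ha'$. The function $a(z)a'(w)-a'(z)a(w)$ is a multiple of $\theta(z-w)\theta(z+w-c)$ for some constant $c$. So $\varphi(f)\otimes g-\varphi(g)\otimes f$ is a multiple of $\theta(z-w+\eta)h(z)h(w)\theta(z+w+\eta-c)$, and it belongs to $R_d$.
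\end{proof}

\begin{lemma}\label{lem.step}
If $\deg D\le N-2$ and $p\in E$, then in $Q_2$
$$
V_{d+1}\big(D+(p-\eta)\big)\,V_d(D)\;=\;V_{d+1}(D)\,V_d\big(D+(p)\big).
$$
\end{lemma}
\begin{proof}
Both sides contain $W=V_{d+1}(D+(p-\eta))V_d(D+(p))$. Take $P\ge D$ of degree $N-2$ such that $P-D$ avoids $p$ and $p-\eta$. Then
$$
V_d(D)=V_d(P)+V_d(D+(p)),\qquad V_{d+1}(D)=V_{d+1}(P)+V_{d+1}(D+(p-\eta)).
$$
If $g$ spans $V_d(P+(p))$, then $\varphi(g)$ spans $V_{d+1}(P+(p-\eta))$, and Lemma \ref{lem.pencil} gives $\varphi(g)V_d(D)+W=V_{d+1}(D)g+W$. As $P$ varies, the $g$ span $V_d(D+(p))$ and the $\varphi(g)$ span $V_{d+1}(D+(p-\eta))$.
\end{proof}

For a $Q$-module $M$, put
$$
K_d(D)=\{v\in M_d\mid V_d(D)v=0\},\qquad C_d(D)=M_d/V_{d-1}(D)M_{d-1}.
$$
By Lemma \ref{lem.step}, multiplication induces \emph{step maps}
\begin{align}
K_d(D+(p))\otimes \frac{V_d(D)}{V_d(D+(p))}&\longrightarrow K_{d+1}(D+(p-\eta)),\label{eq.K}\\
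C_d(D+(p))\otimes \frac{V_d(D)}{V_d(D+(p-\eta))}&\longrightarrow C_{d+1}(D+(p-\eta)).\label{eq.C}
\end{align}
The second tensor factors are one-dimensional. After choosing bases for them, \eqref{eq.K} has kernel $K_d(D)$ and \eqref{eq.C} has cokernel $C_{d+1}(D)$.

Let $L(D,d)$ be the module $Q/QV_d(D)$ with its generator placed in degree $d$. These are the linear modules of \cite{Stan}.

\begin{lemma}\label{lem.linear}
$L(D,d)$ has Hilbert series $t^d(1-t)^{-\deg D}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem.step} gives an exact sequence $L(D+(p-\eta),d+1)\to L(D+(p),d)\to L(D,d)\to0$. Induction on $\deg D$ and on the degree shows that the stated series is a coefficientwise upper bound. Equality holds for $\deg D=N-1$ because $Q$ is a domain. The sequence then gives equality for all $D$ by descending induction.
\end{proof}

In particular, a fat point module with $K_d((q))\ne0$ is equivalent to $M_{q+d\eta}$.

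\subsection{Commuting bases}\label{ss.bases}
Let $\deg D=N-c$ with $c\ge2$, and fix a product $h$ of $N-c$ translates of $\theta$ with divisor $D$. For $y\in\CC^c$ put
$$
X_i(d,y)=h(z)\,\theta(z-y_i^*)\prod_{j\ne i}\theta(z-y_j),
$$
where $y_i^*$ is chosen so that the zeros sum to $-2d\eta$. This does not depend on $y_i$. For general $y$, evaluation at the $y_j$ shows that $X_1(d,y),\dots,X_c(d,y)$ is a basis of $V_d(D)$. Lemma \ref{lem.pencil}, with $P=D+\sum_{l\ne i,j}(y_l)$, gives
\begin{equation}\label{eq.square}
X_j(d+1,y-\eta e_i)\,X_i(d,y)=X_i(d+1,y-\eta e_j)\,X_j(d,y),
\end{equation}
where $e_1,\dots,e_c$ is the standard basis of $\CC^c$. We regard $X_i(d,y)$ as an arrow from $(d,y)$ to $(d+1,y-\eta e_i)$. By \eqref{eq.square}, the product along a path depends only on its starting point and the number of arrows in each direction. We write such products as monomials in commuting variables $X_i$.

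\section{Fat points for $Q$ when $\tau$ has infinite order}

In this section and the next, $M$ is a fat point module for $Q$ of multiplicity $r$. We truncate it so that all its non-zero components have dimension $r$, and we consider only those degrees. Since $M$ has no non-zero finite-dimensional submodule, $K_d(0)=0$.

\subsection{}
Consider a family of divisors $D(t)=\sum_{i=1}^k(x_i+a_it)$, $t\in E$, with $a_i\in\ZZ$ and $k\le N-1$. The spaces $V_d(D(t))$ are the fibers of a subbundle $\cV$ of $V_d\otimes\cO_E$. By continuity its degree does not depend on $d$ or on the $x_i$.

\begin{lemma}\label{lem.bezout}
If $K_d(D(t))\ne0$ for more than $r\deg\cV^\vee$ values of $t$, then $K_d(D(t))\neq 0$ for all $t$.
\end{lemma}
\begin{proof}
The spaces $K_d(D(t))$ are the fiberwise kernels of $M_d\otimes\cO_E\to M_{d+1}\otimes\cV^\vee$. Suppose this map is generically injective. The number of $t$ with a non-zero kernel is then at most the degree of the saturation of the image. The target is globally generated, so its quotients have non-negative degree, and its subbundles have degree at most $r\deg\cV^\vee$.
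\end{proof}

\subsection{Proof of Theorem \ref{main.inf}}
The determinant of $f:M_d\to M_{d+1}$ has a zero on $\PP(V_d)$. So there is a least $k$, with $1\le k\le N-1$, such that $K_d(D)\ne0$ for some $d$ and some $D$ of degree $k$. If $k=1$, then $M$ is a point of $E$. Suppose $k\ge2$. By minimality, \eqref{eq.K} is injective whenever $\deg D=k-1$.

\smallskip
{\bf Step 1.} We find a degree $e$ and a family $D(t)+(p(t))$ of divisors of degree $k$, of the form considered above, such that
\begin{enumerate}
\item[(a)] $K_e(D(t)+(p(t)))\ne0$ for all $t$, and
\item[(b)] the line bundle with fibers $V_e(D(t))/V_e(D(t)+(p(t)))$ has positive degree.
\end{enumerate}

Suppose first that $k\le N-2$, so $N\geq 5$, and let $K_d(\sum(x_i))\ne0$. For $0\le j\le m$, take $m+(k-1)j$ steps at $x_1$ and $m-j$ steps at each other $x_i$. This is $mk$ steps in all. It shows that $K_{d+mk}(D(t)+(p(t)))\ne0$ at $t=-j\eta$, where
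$$
p(t)=x_1-m\eta+(k-1)t,\qquad D(t)=\sum_{i\ge2}(x_i-m\eta-t).
$$
These $m+1$ values of $t$ are distinct, so (a) holds for large $m$ by Lemma \ref{lem.bezout}. The line bundle in (b) is pulled back from $E^k$. There it is the pullback of a degree $N$ bundle from the first factor, twisted by $-\sum_{i\ge2}\Delta_{1i}$, where the $\Delta_{1i}$ are the diagonals. Its degree is therefore
\begin{equation}\label{eq.degree}
N(k-1)^2-(k-1)k^2=(k-1)\big((N-k-1)(k-1)-1\big).
\end{equation}
This is positive because $2\le k\le N-2$ and $N\ne4$.

Suppose now that $k=N-1$. Some $f\in V_d$, with zeros $x_1,\dots,x_N$, has a non-zero kernel on $M_d$. A step moves any two chosen zeros by $-\eta$ and produces another element with a non-zero kernel. Apply $j$ steps to the pair $(x_1,x_3)$ and $m-j$ steps to the pair $(x_2,x_3)$. Then $K_{d+m}(P+(t))\ne0$ at $t=x_1-j\eta$ for $0\le j\le m$, where $P=(x_3-m\eta)+\sum_{i\geq 4}(x_i)$. For large $m$ we may take $D(t)=P$ and $p(t)=t$. The degree in (b) is $2$.

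\smallskip
{\bf Step 2.} For $j\ge0$, let $\cK_j\subseteq M_{e+j}\otimes\cO_E$ be the subbundle whose general fiber is $K_{e+j}(D(t)+(p(t)-j\eta))$. The step maps give injections of sheaves $\cK_j\otimes\cN_j\to\cK_{j+1}$, where $\cN_j$ has the same positive degree as the line bundle in (b). The ranks of the $\cK_j$ are positive, non-decreasing and at most $r$, so they are eventually constant. From then on the degrees strictly increase. This is impossible, since a subbundle of a trivial bundle has degree at most $0$. Hence $k=1$.

\smallskip
Finally, let $W$ be a non-trivial finite-dimensional simple module. Then $Q_1W=W$, so the graded module $W\otimes\CC[t]$ is finitely generated of GK-dimension one. It is equivalent to its own shift. Its composition factors in $\QGr(Q)$ therefore form a non-empty finite subset of $E$ stable under translation by $(N-2)\tau$, which is absurd. \qed

\subsubsection{Remark}
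The number \eqref{eq.degree} vanishes when $(N,k)=(4,2)$. This leaves room for the additional fat points of $Q_4$, from which the 20 points of $\wtQ$ are constructed in \cite{CS2}.

\section{Fat points for $Q$ when $\tau$ has finite order}

In this section $2\le s<\infty$. A prime denotes the image of a point or divisor in $E'=E/\langle\eta\rangle$, and $V'=H^0(E',\cO(N(0)))$. For non-zero $f\in V_d$, let $\Nm f\in V'$ be a section with divisor $(\Div f)'$. The map $\Nm:\PP(V_d(D))\to\PP(V'(D'))$ is onto for every $D$ with $\deg D\le N-1$.

Given $f$ and a chosen zero $x_1$ of $f$, let $f^{[j]}\in V_{d+j}$ have the same zeros as $f$, except that $x_1$ is replaced by $x_1-2j\eta$. Both $\Nm f$ and $f^{[j]}$ are defined up to a scalar.

\subsection{Normal elements}

\begin{proposition}\label{prop.z}
There are linear injections $z_d:V'\to Q_s$, and linear isomorphisms $\iota_d:V_d\to V_{d+s}$ preserving divisors, such that
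\begin{enumerate}
\item $f^{[s-1]}\cdots f^{[1]}f^{[0]}\in\CC^\times z_d(\Nm f)$ for every non-zero $f\in V_d$ and every choice of $x_1$;
\item $\iota_d(g)\,z_d(h)=z_{d+1}(h)\,g$ for all $g\in V_d$ and $h\in V'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $Q$ is a domain, the product defines a morphism
$$
\zeta:\Big\{x\in E^N\;\Big|\; \sum x_i=-2d\eta\Big\}\longrightarrow\PP(Q_s).
$$
It is symmetric in $x_2,\dots,x_N$. Put $P=\sum_{i\ge3}(x_i)$. By Lemma \ref{lem.pencil}, the product $\varphi^{s-1}(f_{s-1})\cdots\varphi(f_1)f_0$ is symmetric in $f_0,\dots,f_{s-1}\in V_d(P)$. It defines a linear map $\operatorname{Sym}^sV_d(P)\to Q_s$, which is injective because binary forms factor into linear forms.

Now $f^{[j]}=\varphi^j(f_j)$, where $f_j$ has divisor $P+(x_1-j\eta)+(x_2+j\eta)$. The unordered collection of the $f_j$, $j\in\ZZ/s$, is unchanged when $x_1$ and $x_2$ are exchanged or replaced by $x_1-\eta$ and $x_2+\eta$. So $\zeta$ is invariant under all permutations, and under translation by all elements of $\langle\eta\rangle^N$ with sum zero. It therefore descends to a morphism $\PP(V')\to\PP(Q_s)$.

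The $f_j$ make up a fiber of the map of projective lines $\Nm:\PP(V_d(P))\to\PP(V'(P'))$, and the fibers of such a map form a pencil. Thus the descended morphism has degree one on the line $\PP(V'(P'))$. It is therefore induced by a linear injection $z_d$.

(2) Since $2s\eta\in\Lambda$, there is an isomorphism $\iota_d$ preserving divisors, unique up to a scalar. Let $I\subseteq\PP(V_d)\times\PP(V')$ consist of the pairs $(g,h)$ with $g\in V_d(P)$ and $h\in V'(P')$ for some $P$ of degree $N-2$. It is an irreducible projective variety, being the image of a $\PP^1\times\PP^1$-bundle over $S^{N-2}E$.

On $I$, the symmetry of products in a pencil shows that $\varphi^s(g)z_d(h)$ is proportional to $z_{d+1}(h)g$. Also $\varphi^s(g)$ has the same divisor as $g$. So the two sides of (2) are non-zero and proportional on $I$. Their ratio is a regular function on $I$, hence a constant, and we absorb it into $\iota_d$. For general $g$, the spaces $V'(P')$ with $P\le\Div g$ span $V'$. So (2) holds everywhere by bilinearity.
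\end{proof}

For $h\in V'$, let $z(h)$ be the operator that acts as $z_d(h)$ in degree $d$. By (2), its kernel and image on any graded module are submodules.

We will use the following \emph{chain construction}. Let $\deg D\le N-2$ and $v\in K_d(D+(p))$. Choose $f\in V_d(D)$ such that $\Div f-D$ avoids $p+\langle\eta\rangle$, and take $x_1$ in $\Div f-D$. Put $v_0=v$ and $v_{j+1}=f^{[j]}v_j$. Then $f^{[j]}$ spans $V_{d+j}(D)/V_{d+j}(D+(p-j\eta))$, so each $v_j\mapsto v_{j+1}$ is a step \eqref{eq.K}. Moreover
\begin{equation}\label{eq.chain}
v_j\in K_{d+j}(D+(p-j\eta)),\qquad v_s\in z(V'(D'))\,v .
\end{equation}

\subsection{The character of a fat point}\label{ss.char}
On the fat point module $M$, each $z(h)$ is zero or injective. If $z(h_0)$ is injective and $t$ is an eigenvalue of $z_d(h_0)^{-1}z_d(h)$ on $M_d$, then $z(h-th_0)=0$. Hence $W=\{h\mid z(h)M=0\}$ has codimension at most one in $V'$.

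\begin{lemma}\label{lem.nilp}
Let $\deg D\le N-1$. Then $K_d(D)\ne0$ for some $d$ if and only if $V'(D')\subseteq W$.
\end{lemma}
\begin{proof}
If $K_d(D)\ne0$, then $z_d(\Nm f)$ has a kernel for every non-zero $f\in V_d(D)$, by Proposition \ref{prop.z}(1). So $V'(D')\subseteq W$.

We prove the converse by descending induction on $\deg D$. If $\deg D=N-1$, let $f$ span $V_d(D)$ and let $\Div f=D+(x_1)$. Then $f^{[j]}$ spans $V_{d+j}(D)$, and the product of the $f^{[j]}$ kills $M_d$, so one of them has a kernel. If $\deg D\le N-2$, pick any $p$ and a non-zero $v\in K_d(D+(p))$. In \eqref{eq.chain} we have $v_s=0$, and the last non-zero $v_j$ lies in $K_{d+j}(D)$.
\end{proof}

Taking $D=0$ shows that $W$ is a hyperplane. We write $W=\ker\l$ and call $\l\in\PP(V'^*)$ the \emph{character} of $M$. Fix $h_0$ with $\l(h_0)=1$. Then $z(h)=\l(h)z(h_0)$ on $M$. The operator $z(h_0)$ identifies $K_d(D)$ with $K_{d+s}(D)$, and $C_d(D)$ with $C_{d+s}(D)$. Put
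$$
\kappa(D)=\sum_{d\bmod s}\dim K_d(D).
$$

The span of a divisor $B'$ contains $\l$ exactly when $\l(V'(B'))=0$. Let $b$ be the degree of the minimal divisors of $\l$. Secant varieties of curves have the expected dimension, so $2b\le N+1$. If $\deg\max(B_1',B_2')<N$, a dimension count gives $V'(B_1')+V'(B_2')=V'(\min(B_1',B_2'))$. Consequently the minimal divisor is unique if $2b<N$, and distinct minimal divisors are disjoint if $2b=N$.

\begin{lemma}\label{lem.lifts}
Let $B$ be a divisor on $E$ such that $B'$ is minimal. Then $\dim K_d(B)$ depends only on $B'$ and $\Sigma B+d\eta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.nilp}, $K_d(B-(p))=0$ for $p\in B$, so each step at a point of $B$ is injective. Taking $s$ steps at one point leads from $K_d(B)$ to $K_{d+s}(B)$, so the steps are bijective. Any two lifts of $B'$ are joined by steps, and steps preserve $\Sigma B+d\eta$.
\end{proof}

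The next lemma concerns an arbitrary $\l\in\PP(V'^*)$. For a lift $B$ of a minimal divisor of $\l$, let $U(B,d)$ be the quotient of $L(B,d)$ by the images of all $z(h)$ with $h\in\ker\l$.

\begin{lemma}\label{lem.upper}
$U(B,d)$ has GK-dimension one and multiplicity at most $s^{b-1}$. A fat point module with character $\l$ and $K_d(B)\ne0$ is equivalent to a quotient of $U(B,d)$. In particular $r\le s^{b-1}$.
\end{lemma}
\begin{proof}
For $h\in V'(B')$, the operator $z(h)$ kills the generator of $L(B,d)$, so it kills $L(B,d)$. Hence $U=U(B,d)$ is obtained by dividing by the images of $b-1$ operators of degree $s$. Each division lowers the degree of the Hilbert polynomial by at most one. By Lemma \ref{lem.linear}, $U$ has infinite dimension.

In a module killed by all $z(h)$, a vector $v\in K_d(D)$ generates a submodule of dimension at most $s^{\deg D}$. This is clear for $D=0$. For $v\in K_d(D+(p))$ it follows by induction from the filtration $Qv_0\supseteq\dots\supseteq Qv_s=0$ given by \eqref{eq.chain}, because the generator of $Qv_j/Qv_{j+1}$ is killed by $V_{d+j}(D)$.

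Thus $\dim U/z(h_0)U\le s^b$. Any $s$ consecutive components of $U$ therefore have total dimension at most $s^b$. This proves the first assertion. The others follow from the definition of $U$ and Lemma \ref{lem.nilp}.
\end{proof}

\subsection{Divisors of degree $N-1$}
Call a divisor on $E$ \emph{concentrated} if its support maps injectively to $E'$. Every divisor on $E'$ has a concentrated lift. Put $c_0=b$ if $2b\le N$ and $\l$ is not exceptional, and put $c_0=b-1$ otherwise. Since $N\geq 3$, we have $c_0\geq 1$.

\begin{lemma}\label{lem.good}
Let $B$ be a concentrated lift of a minimal divisor. There is a divisor $D_0\ge B$ of degree $N-c_0$ such that $\kappa(D)=r$ for every $D\ge D_0$ of degree $N-1$.
\end{lemma}
\begin{proof}
Form $D_0$ by adding $N-c_0-b$ general points to $B$. It is concentrated. Given $D$, let $f$ span $V_d(D)$ and write $\Div f=D+(x_1)$.

We first find a decomposition $\Div f=A+G$ in which $A$ is concentrated, $\l(V'(G'))\ne0$, and $x_1$ is either a point of $G$ or a simple point of $A$. Try $A=D_0$, so that $\deg G=c_0$. This fails only if $c_0=b$ and $G'$ is minimal. If $2b<N$, that would force $G'=B'$ and $\Sigma B'+\Sigma D_0'=0$, which the general choice of $D_0$ excludes. So in case of failure $2b=N$ and $D_0=B$. As $\l$ is not exceptional, $G'\ne B'$, so $G'$ and $B'$ are disjoint. Then $A=B+(x_1)$ works.

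The map between the symmetric powers of $E$ and $E'$ is \'etale at $A$, so $|A|\to|A'|$ is a local isomorphism at $A$. The linear form $\l$ is non-zero on $V'(G')$ and vanishes at $\Nm f$. We can therefore move $A$ along an analytic arc in $|A|$, keeping $G$ fixed, so that $\l(\Nm f_t)$ has a simple zero at $t=0$. The zero $x_1$ moves analytically, and hence so do the $f_t^{[j]}$.

By Proposition \ref{prop.z}(1), the determinant of $f_t^{[s-1]}\cdots f_t^{[0]}$ on $M_d$ vanishes to order exactly $r$ at $t=0$. The corank of a matrix is at most the order of vanishing of its determinant along an arc. So $\kappa(D)=\sum_j\dim\ker f^{[j]}\le r$. The opposite inequality holds because the product of the $f^{[j]}$ kills $M_d$.
\end{proof}

\subsection{Freeness}\label{ss.free}

\begin{proposition}\label{prop.free}
Let $D_0$ be as in Lemma \ref{lem.good}. If $D\ge D_0$ has degree $N-c$, where $c\ge1$, then $\kappa(D)=r/s^{c-1}$.
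\end{proposition}
\begin{proof}
Every divisor $D$ below contains $D_0$, so $z(V'(D'))$ kills $M$. We read degrees modulo $s$ by means of $z(h_0)$. We use the following fact. If a $\CC[X]/(X^s)$-module of dimension $\nu$ has $\dim\ker X=\nu/s$, then it is free, and $X^{s-1}$ induces an isomorphism $\operatorname{coker}X\to\ker X$.

\smallskip
{\bf Step 1: the operators $\Omega$.} For $\deg D=N-c$ and $y\in E^{c-1}$ we define, up to a non-zero scalar, maps
$$
\Omega(D;y):M_d\longrightarrow K_{d+c(s-1)}(D).
$$
If $c=1$, let $\Omega(D)$ be the product of generators of $V_{d+s-2}(D),\dots,V_d(D)$. If $c\ge2$, let $\Omega(D;p,y)$ be $\Omega(D+(p);y)$ followed by $s-1$ steps \eqref{eq.K}, at $p$, $p-\eta$, and so on. One more factor or step would give zero, by Proposition \ref{prop.z}(1) and \eqref{eq.chain}. So the image does lie in $K(D)$.

Let $(D,y)$ vary along a complete curve. Then $\Omega$ is a bundle map $M_d\otimes\cI\to M_{d+c(s-1)}\otimes\cO$, where $\cI$ is the tensor product of the line bundles whose generators were used. Each of the $c$ successive quotients of the flag
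$$
V_d(D)\supset V_d(D+(y_1))\supset\dots\supset V_d\big(D+\textstyle\sum(y_i)\big)\supset0
$$
contributes $s-1$ factors, up to changes of $d$ and translations of the $y_i$, and these do not alter degrees. Hence
\begin{equation}\label{eq.I}
\deg\cI=(s-1)\deg\det V_d(D).
\end{equation}

Let $c\geq 2$. For general $y$, append a general $c$-th coordinate and use the bases of \S\ref{ss.bases}. Then $\Omega(D;y)$ is proportional to $X_1^{s-1}\cdots X_c^{s-1}$, and $\Omega(D+(y_1);y_2,\dots,y_{c-1})$ is proportional to $X_2^{s-1}\cdots X_c^{s-1}$. Each $X_i^s$ kills $M$ by Proposition \ref{prop.z}(1). The commutativity \eqref{eq.square} now has two consequences.
\begin{enumerate}
\item[(i)] $\Omega(D;y)$ kills $V_{d-1}(D)M_{d-1}$. This holds for general $y$, hence for all $y$. It is also clear for $c=1$.
\item[(ii)] For general $(p,y)\in E\times E^{c-2}$, the map $\Omega(D+(p);y)$ followed by \eqref{eq.K} is proportional to \eqref{eq.C} followed by $\Omega(D+(p-\eta);y)$.
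\end{enumerate}

\smallskip
{\bf Step 2: the induction.} We prove by induction on $c$ that $\kappa(D)=r/s^{c-1}$ and that every $\Omega(D;y)$ induces isomorphisms $C_d(D)\to K_{d+c(s-1)}(D)$. For $c=1$, apply the fact above to $\bigoplus_{d\bmod s}M_d$, using Lemma \ref{lem.good}.

Let $c\ge2$ and put $\nu=r/s^{c-2}$. Fix $D$ and a general $y\in E^{c-2}$, and let $p$ vary over $E$. By induction $\kappa(D+(p))=\nu$ for all $p$. By semicontinuity each $\dim K_d(D+(p))$ is constant. So the $K_d(D+(p))$ form a vector bundle $\cK_d$ on $E$, and the $C_d(D+(p))$ also form vector bundles.

The line bundle $\cN_d$ with fibers $V_d(D)/V_d(D+(p))$ has degree $c$. So $\det V_d(D+(p))$ has degree $-c$. By \eqref{eq.I} and the induction hypothesis, $\Omega(D+(p);y)$ is an isomorphism between the bundle of $C$'s, twisted by a line bundle of degree $-(s-1)c$, and the bundle of $K$'s.

Let $T$ be translation by $-\eta$. The step \eqref{eq.K} has kernel $K_d(D)$ at every $p$, so there is an exact sequence of vector bundles
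$$
0\longrightarrow K_d(D)\otimes\cN_d\longrightarrow\cK_d\otimes\cN_d\longrightarrow T^*\cK_{d+1}\longrightarrow\cQ_{d+1}\longrightarrow0 .
$$
The step \eqref{eq.C} also has constant rank, and its cokernel is a trivial bundle. By (ii), the isomorphism $\Omega$ matches the images of the two steps at a general point. These images are subbundles, so it matches them everywhere. Hence $\cQ_d$ is the tensor product of $C_{d-(c-1)(s-1)}(D)$ with a line bundle of degree $-(s-1)c$.

Now sum ranks and degrees over $d$ modulo $s$. The ranks give $\sum\dim C_d(D)=\kappa(D)$. The degrees give
$$
c\,\kappa(D)-c\,\nu+(s-1)c\,\kappa(D)=0 ,
$$
so $\kappa(D)=\nu/s$.

For any $p$ and $d$, the steps \eqref{eq.K} make $\bigoplus_{j\bmod s}K_{d+j}(D+(p-j\eta))$ a $\CC[X]/(X^s)$-module of dimension $\nu$, and $\ker X=\bigoplus K_{d+j}(D)$ has dimension $\nu/s$. The module is therefore free, and $X^{s-1}$ has image $\ker X$. Together with the induction hypothesis, this shows that $\Omega(D;p,y)$ is onto for all $p$ and $y$. By (i) and the equality $\sum\dim C_d(D)=\kappa(D)$, the induced maps $C_d(D)\to K_{d+c(s-1)}(D)$ are isomorphisms.
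\end{proof}

\subsection{Proof of Theorem \ref{main.fin}}
Let $B$ and $D_0$ be as in Lemma \ref{lem.good}. By Proposition \ref{prop.free} and Lemma \ref{lem.upper},
$$
r=\kappa(D_0)\,s^{c_0-1}\le s^{b-1},\qquad \kappa(D_0)\ge\kappa(B)\ge1 .
$$
This proves (2). If $c_0=b$, it gives $r=s^{b-1}$ and $\kappa(B)=1$.

Suppose $2b=N+1$. Then $D_0=B$, so $\kappa(B)=r/s^{b-2}$ for every concentrated lift of every minimal divisor. For each $\ell\in\operatorname{Pic}^b(E')$, the form $\l$ defines a pairing between $H^0(\ell)$ and $H^0(\cO(N(0))\otimes\ell^{-1})$. These have dimensions $b$ and $b-1$, so the left kernel is non-zero. The divisor of a non-zero element of that kernel is minimal. We obtain an algebraic family of minimal divisors $B'_\ell\in|\ell|$ over a dense open subset of $\operatorname{Pic}^b(E')$.

Choose an irreducible curve $Z$ of concentrated lifts of the $B'_\ell$. Since $\kappa$ is constant on $Z$, semicontinuity shows that each $k_d=\dim K_d(B)$ is constant on $Z$. The map $\Sigma:Z\to E$ is non-constant, so its image is cofinite. Hence there are $B_1,B_2\in Z$ with $\Sigma B_2=\Sigma B_1-\eta$. They lie over the same $\ell$, so $B_1'=B_2'$, and Lemma \ref{lem.lifts} gives $k_{d+1}=k_d$. Thus $s$ divides $\kappa(B)$. It follows that $r=s^{b-1}$, and that $k_d=1$ for all $d$.

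It remains to count. Fix a non-exceptional $\l$ and a concentrated lift $B$ of a minimal divisor, taking $B\in Z$ if $2b=N+1$. For every $d$, the module $U(B,d)$ has a fat point quotient. That quotient has character $\l$, and $K_{d+js}(B)\ne0$ for all $j\geq 0$. Conversely, a fat point module with character $\l$ and $K_d(B)\ne0$ has multiplicity $s^{b-1}$, so it is equivalent to $U(B,d)$ by Lemma \ref{lem.upper}. If $2b\le N$, then $\kappa(B)=1$, so each fat point singles out one class $d\bmod s$, and there are $s$ fat points. If $2b=N+1$, then $K_d(B)\neq 0$ for all $d$, so there is only one. \qed

\section{Fat point modules for $\wtQ$}

From now on $N=n^2$ and $n\ge3$.

\subsection{The group $\G$}
We recall the actions from \cite[\S5]{CS1}. The group $\G$ acts on $Q_1$ as the regular representation. It acts on divisors of elements of $Q_1$ as the group of translations by $E[n]$, with which we identify it. It acts on $M_n(\CC)$ by conjugation by matrices $U_\g$. These form a basis of eigenvectors of $M_n(\CC)$, one for each character of $\G$, and $U_\g$ has trace zero for $\g\ne0$.

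Call a finitely generated $Q$-module $M$ of GK-dimension one \emph{$\G$-stable} if $\g^*M$ is equivalent to $M$ for all $\g\in\G$.

\begin{proposition}\label{prop.stable}
Suppose $s\ge2$. A $\G$-stable module has multiplicity at least $n^2/2$. Unless $s=2$ and $n$ is even, its multiplicity is at least $n^2$.
\end{proposition}
\begin{proof}
Let $F$ be a composition factor in $\QGr(Q)$, of multiplicity $r$, and let $S\subseteq\G$ be its stabilizer. The composition factors are permuted by $\G$, so the module has multiplicity at least $rn^2/|S|$. We must show that $|S|\le r$, or that $|S|\le2r$ in the excepted case.

If $s=\infty$, then $F$ is a point of $E$ by Theorem \ref{main.inf}, so $S$ is trivial. Let $s<\infty$ and let $b$ be attached to the character of $F$.

Suppose $2b\ge N$. If $n$ is odd, Theorem \ref{main.fin} gives $r\ge2^{(N-1)/2}\ge N$, since $N\ge9$. If $n$ is even, it gives $r\ge2^{N/2-2}\ge N$, since $N\ge16$. In both cases $r\geq|S|$.

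Suppose $2b<N$, so that $r=s^{b-1}$. Consider the pairs $(B,d)$ with $\deg B=b$ and $K_d(B)\ne0$, computed in $F$. Translation by $S$ preserves this set of pairs. All the $B$ lift the unique minimal divisor $B'$. Since $\kappa(B)=1$ for a concentrated lift, Lemma \ref{lem.lifts} shows that $\Sigma B+d\eta$ is the same for all these pairs. Hence $S\subseteq E[b]$.

The image of $S$ in $E'$ preserves $B'$ and acts freely on $E'$, so it has order at most $b$. The kernel $S\cap\langle\eta\rangle$ has order at most $\gcd(b,s)$. Thus $|S|\le b\gcd(b,s)$. This is at most $s^{b-1}$ unless $b=s=2$: the cases $b\le3$ are immediate, and $b\le s^{b-2}$ when $b\ge4$. If $b=s=2$, then $r=2$ and $S\subseteq E[2]\cap E[n]$. So $|S|\le2r$, and $S$ is trivial when $n$ is odd.
\end{proof}

\subsection{Passing between $Q$ and $\wtQ$}\label{ss.descent}
The algebra $Q'=Q\otimes M_n(\CC)$ is free over $\wtQ$ on either side, with basis $\{1\otimes U_\g\}$. Let $\wtM$ be a finitely generated $\wtQ$-module of GK-dimension one and multiplicity $\mu$. By Morita equivalence,
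\begin{equation}\label{eq.descent}
Q'\otimes_{\wtQ}\wtM\cong M\otimes\CC^n
\end{equation}
for a finitely generated $Q$-module $M$ of multiplicity $n\mu$. The left side is $\G$-equivariant and $\G$ acts on $M_n(\CC)$ by inner automorphisms, so $M$ is $\G$-stable. In the other direction, if $M$ is a finitely generated $Q$-module, then $M\otimes\CC^n$ is finitely generated over $\wtQ$.

The next lemma constructs modules from their first three components.

\begin{lemma}\label{lem.extend}
Let $M_0,M_1,M_2$ be vector spaces of dimension $r$. Let $\rho_d:V_d\to\Hom(M_d,M_{d+1})$, $d=0,1$, be linear maps that satisfy the relations $R_0$, each of which takes some invertible value.

These data extend to a $Q$-module $M$, generated by $M_0$, with $\dim M_d=r$ for all $d\ge0$. For $d\ge1$, $M_{d+1}$ is the cokernel of $R_{d-1}\otimes M_{d-1}\to V_d\otimes M_d$. In particular, if $\g$ is a graded automorphism of $Q$, every $\g$-semilinear automorphism of $(M_0,M_1,\rho_0)$ extends uniquely to $M$.
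\end{lemma}
\begin{proof}
We construct $\rho_2$, and the later $\rho_d$ are obtained in the same way. Use \S\ref{ss.bases} with $D=0$ and a general $y\in\CC^N$. For distinct $i,j,k$ put
$$
h_i=X_i(2,y),\qquad g_{ij}=X_j(1,y+\eta e_i),\qquad f_{ijk}=f_{jik}=X_k(0,y+\eta e_i+\eta e_j).
$$
By \eqref{eq.square}, $h_ig_{ij}=h_jg_{ji}$ and $g_{ij}f_{ijk}=g_{ik}f_{ikj}$. The $h_i$ form a basis of $V_2$, and for fixed $i$ the $g_{ij}$ are independent. So the $\binom N2$ tensors $h_i\otimes g_{ij}-h_j\otimes g_{ji}$ are independent, and they span $R_1$.

Since $y$ is general, all $\rho_0(f_{ijk})$ and $\rho_1(g_{ij})$ are invertible. Put $T_{ij}=\rho_1(g_{ij})\rho_1(g_{ji})^{-1}$ and $T_{ii}=1$. Fix distinct $i,j,k$ and let
$$
W_i=\rho_1(g_{ij})\rho_0(f_{ijk})=\rho_1(g_{ik})\rho_0(f_{ikj}),
$$
with $W_j$ and $W_k$ defined similarly. Then $T_{ij}=W_iW_j^{-1}$, and likewise for the other pairs. Hence $T_{ij}T_{jk}=T_{ik}$. So $M_3=M_2$ and $\rho_2(h_j)=T_{1j}$ satisfy the relations $R_1$, and $\rho_2$ takes invertible values.

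The same relations show that the cokernel of $R_1\otimes M_1\to V_2\otimes M_2$ is spanned by $h_1\otimes M_2$. It maps onto $M_3$, so it equals $M_3$. This last argument applies to $M_{d+1}$ for every $d\geq 1$.
\end{proof}

\subsection{Proof of Theorem \ref{main.mult}}
The case $s=1$ follows from Theorem \ref{main.points}(2), which is proved in \S\ref{ss.skew}. For $s\geq 2$, the lower bounds follow from \eqref{eq.descent} and Proposition \ref{prop.stable}. The module $M_p\otimes\CC^n$ has multiplicity $n$, so it has a fat point quotient of multiplicity at most $n$. It remains to construct a $\wtQ$-module of multiplicity $n/2$ when $s=2$ and $n$ is even.

Let $S=E[2]=\langle\eta,\omega\rangle\subseteq\G$. Rescale $U_\eta$ and $U_\omega$ so that their squares are $1$. Then $U_\eta U_\omega=\varepsilon U_\omega U_\eta$ with $\varepsilon=\pm1$. Put
$$
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\delta=\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix}.
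$$
Let $(\eta,\omega)$ act on $M_0=\CC^2$ by $(\sigma,\delta)$ and on $M_1=\CC^2$ by $(\sigma,\sqrt\varepsilon\,\sigma\delta)$. Both pairs satisfy the same relations as $(U_\eta,U_\omega)$. So $S$ acts linearly on $\Hom(M_0,M_1)$.

Fix $p\in\CC$ and put $\rho_0(f)=\sum_{\xi\in S}(\xi^{-1}f)(p)\;\xi\cdot E_{11}$, where $E_{11}$ is the matrix unit. This map is $S$-equivariant. Choose representatives $q$, $\bar p$, $\bar q\in\CC$ of $p+\omega$, $p+\eta$, $p+\omega+\eta$. Then $\rho_0$ has the form below with all $a_i\ne0$, and we look for $\rho_1$ of the form shown:
$$
\rho_0(f)=\begin{pmatrix}a_1f(p)&a_2f(\bar q)\\a_3f(q)&a_4f(\bar p)\end{pmatrix},\qquad
\rho_1(g)=\begin{pmatrix}a_1'g(\bar p)&a_2'g(\bar q)\\a_3'g(q)&a_4'g(p)\end{pmatrix}.
$$
A relation $F=\theta(z-w+\eta)G(z,w)$ in \eqref{eq.R} acts by a matrix whose diagonal entries vanish, because $F(z,w)=0$ when $z-w+\eta\in\Lambda$. The other two entries are
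$$
G(\bar p,\bar q)\big(a_1'a_2\theta(\bar p-\bar q+\eta)+a_2'a_4\theta(\bar q-\bar p+\eta)\big),\quad
G(p,q)\big(a_3'a_1\theta(q-p+\eta)+a_4'a_3\theta(p-q+\eta)\big).
$$
These values of $\theta$ are non-zero, so both entries vanish for suitable non-zero $a_i'$. Evaluations at four distinct points are independent on $V_d$, so $\rho_0$ and $\rho_1$ take invertible values.

Lemma \ref{lem.extend} gives a $Q$-module $M$ of multiplicity $2$ on which $\eta$ and $\omega$ act semilinearly, with squares $1$ and commutator $\varepsilon$. Hence $S$ acts linearly on $M\otimes\CC^n$, compatibly with its action on $Q'$. The invariants $(M\otimes\CC^n)^S$ form a $\wtQ$-submodule, which is finitely generated because $\wtQ$ is noetherian. Non-zero elements of $S$ have trace zero on each $M_d\otimes\CC^n$, so the submodule has multiplicity $2n/4=n/2$. \qed

\subsection{Proof of Theorem \ref{main.generic}}
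The $\wtQ$-module $M_p\otimes\CC^n$ has no non-zero finite-dimensional submodule, since one would generate a finite-dimensional $Q'$-submodule. Its multiplicity $n$ is the least possible by Theorem \ref{main.mult}. So it is a fat point module.

Conversely, let $\wtM$ be a fat point module, and define $M$ by \eqref{eq.descent}. By Theorem \ref{main.inf}, after truncation there is a non-zero map $M\to M_p$ for some $p$. Adjunction gives a non-zero map $\wtM\to M_p\otimes\CC^n$. Its image has infinite dimension, so it is an equivalence.

The composition factors of $M$ include the $\G$-orbit of $M_p$, and $M$ has multiplicity $n^2$. So they are exactly that orbit, and $\wtM$ determines $p+E[n]$. On the other hand, for $\g\in\G$, a $\g$-semilinear isomorphism between $M_p$ and its translate, tensored with $U_\g$, is $\wtQ$-linear. So $M_p\otimes\CC^n$ depends only on $p+E[n]$.

The shift functor acts on $E/E[n]$ as translation by a point of infinite order. The last paragraph of the proof of Theorem \ref{main.inf} now rules out non-trivial finite-dimensional simple modules. \qed

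\section{Point modules for $\wtQ$}

\subsection{The zero locus $\cP$}
Choose a basis $x_\a$, $\a\in\widehat\G$, of $Q_1$ with $\g(x_\a)=\a(\g)x_\a$. Choose invertible matrices $I_\a$ such that the $y_\a=x_\a\otimes I_\a$ are invariant. The $y_\a$ form the natural basis of $\wtQ_1$. Write $I_\a I_\b=m_{\a\b}I_{\a+\b}$.

The relations of $Q$ are spanned by $\G$-eigenvectors $\sum a_{\a\b}x_\a x_\b$. The corresponding elements $\sum a_{\a\b}m_{\a\b}^{-1}y_\a y_\b$ span the relations of $\wtQ$. Let $J_\a$ be the inverse transpose of $I_\a$, so that $J_\a J_\b=m_{\a\b}^{-1}J_{\a+\b}$. Then $(v,u)\in\cP$ if and only if the maps
\begin{equation}\label{eq.rho}
\rho_0(x_\a)=u_\a J_\a,\qquad\rho_1(x_\a)=v_\a J_\a
\end{equation}
satisfy the relations of $Q$. Point modules for $\wtQ$ correspond to sequences $(p_d)_{d\ge0}$ with $(p_{d+1},p_d)\in\cP$ for all $d$.

\subsection{Proof of Theorem \ref{main.points}(1)}
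Suppose $(v,u)\in\cP$. The $J_\a$ are invertible, so both maps in \eqref{eq.rho} take invertible values. Lemma \ref{lem.extend} extends them to a $Q$-module $M$ of multiplicity $n$.

Conjugation by the inverse transpose of $U_\g$ multiplies $J_\a$ by $\a(\g)$. So that matrix defines a $\g$-semilinear automorphism of $(M_0,M_1,\rho_0)$, which extends to $M$. Thus $M$ is $\G$-stable. Since $n<n^2/2$, this contradicts Proposition \ref{prop.stable}. \qed

\subsection{Proof of Theorem \ref{main.points}(2)}\label{ss.skew}
Now $\eta\in\Lambda$, so there is an isomorphism $\iota:V_0\to V_1$ preserving divisors. On each pencil $V_0(P)$ it is proportional to $\varphi$. The pencils through a general $f$ span $V_0$, so Lemma \ref{lem.pencil} gives $\iota(f)g=\iota(g)f$ for all $f,g\in V_0$. By dimension these are all the relations.

As an automorphism of $Q_1$, the map $\iota$ translates divisors by $2\tau$. It therefore commutes with $\G$ up to scalars, and $\iota(x_\a)=c_\a x_{\a+\delta}$ for some $\delta\in\widehat\G$ and some $c_\a\ne0$.

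Write $J_\a J_\b=e(\a,\b)J_\b J_\a$. Then $e$ is a non-degenerate alternating pairing on $\widehat\G$. Define $w_\a$ by $c_\a v_{\a+\delta}J_{\a+\delta}=w_\a J_\delta J_\a$. The maps \eqref{eq.rho} satisfy the relations exactly when
$$
e(\a,\b)\,w_\a u_\b=w_\b u_\a\qquad\text{for all }\a,\b\in\widehat\G .
$$
These equations say that $u$ and $w$ have the same support, and that the ratios $t_\a=w_\a/u_\a$ satisfy $t_\b=e(\a,\b)t_\a$ on it. Given $u$, a solution exists if and only if
$$
e(\a_1,\a_2)\,e(\a_2,\a_3)\,e(\a_3,\a_1)=e(\a_2-\a_1,\a_3-\a_1)
$$
equals $1$ for all $\a_1,\a_2,\a_3$ in the support. The solution is then unique up to a scalar, and the same is true with the roles of $u$ and $w$ reversed.

The condition says that the support lies in a coset of an isotropic subgroup. The maximal isotropic subgroups of $(\ZZ/n)^2$ are exactly its subgroups of order $n$, so the condition is that $u\in Y$. The support of $v$ is the support of $u$ translated by $\delta$. Hence $u\mapsto v$ is a bijection $Y\to Y$ with graph $\cP$, and each point of $Y$ is the initial term of exactly one point module. \qed

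\end{document}
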